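\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bF}{\mathbb F}
\newcommand{\vs}[1]{\left[{#1}\right]}
\newcommand{\spn}[1]{\langle #1 \rangle}
\newcommand{\del}{\setminus}
\newcommand{\ls}{\otimes}
\DeclareMathOperator{\PG}{PG}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\begin{document}

\title[Claw-free binary matroids]{A short proof of the structure theorem for claw-free binary matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B35}
\keywords{matroids, claw-free, Gallai colourings}

\begin{abstract}
A set $E$ of points of $\PG(n-1,2)$ is \emph{claw-free} if it meets no plane in a basis of that plane. Nelson and Nomoto showed that the claw-free sets are exactly those built by `lift-joins' from three basic classes.

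We give a short, self-contained proof. Each point outside $E$ defines a colouring of $\bF_2^n$ with three colours and no rainbow triangle, so by a lemma of Gallai some colour fails to span. The outcomes of the theorem are read off from which colour this is.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Nelson and Nomoto [\ref{nn}] that describes the simple binary matroids in which no flat of rank three is independent. We keep their terminology, and need nothing beyond linear algebra over $\bF_2$.

By a \emph{matroid} we mean a pair $M=(E,G)$, where $G\cong\PG(n-1,2)$ is identified with its set of points and $E\subseteq G$; its \emph{dimension} is $n$. We regard $G$ as the set of nonzero vectors of a space $\vs{G}\cong\bF_2^n$. A \emph{flat} is the set of nonzero vectors of a subspace, and is a \emph{triangle} or a \emph{plane} when that subspace has dimension $2$ or $3$. Each flat $F$ gives an \emph{induced restriction} $M|F=(E\cap F,F)$. The matroid $M$ is \emph{claw-free} if $E$ meets no plane in a basis of that plane. It is \emph{triangle-free} if $E$ contains no triangle, and its \emph{complement} is $M^c=(G\del E,G)$.

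The theorem involves two more classes and one operation. If $E$ is a union of two disjoint flats, possibly empty, then $M$ is a \emph{PG-sum}. If $E$ meets every plane in an even number of points, then $M$ is \emph{even-plane}. Given $M_1=(E_1,G_1)$ and $M_2=(E_2,G_2)$, their \emph{lift-join} is
\[M_1\ls M_2=\bigl(E_1\cup(E_2+\vs{G_1}),\,G\bigr),\qquad\text{where }\vs{G}=\vs{G_1}\oplus\vs{G_2}.\]

\begin{theorem}[{[\ref{nn}], Theorem 1.1}]\label{structure}
The claw-free matroids are exactly the matroids that can be built by lift-joins from PG-sums, even-plane matroids, and complements of triangle-free matroids.
\end{theorem}

The proof in [\ref{nn}], which is the only one we know of, is by induction on dimension. Its core is a study of how a decomposition of a hyperplane interacts with the rest of the matroid. Four special cases are treated separately and then combined, and a further argument disposes of a smallest counterexample; several dozen claws are exhibited on the way. The proof below works with the whole matroid at once and has no low-dimensional case analysis. Its hard direction exhibits eight claws in all.

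\subsection*{Three colours}
Fix a point $a\in G\del E$, and put each vector $x$ into $A$, $B$ or $C$ according as $0$, $1$ or $2$ of the vectors $x$ and $x+a$ lie in $E$. If $M$ is claw-free, then no triangle meets all three sets. A lemma of Gallai then says that one of them fails to span $\vs{G}$. Suppose that $M$ is not a lift-join of smaller matroids. Then $B$ spans, and two possibilities remain.
\begin{itemize}
\item For some $a$, the set $A$ spans and $C$ does not. Then $M$ is a PG-sum (Section~\ref{pgsection}).
\item For no $a$ does $A$ span. Then either $M^c$ is triangle-free or $M$ is even-plane (Section~\ref{evensection}).
\end{itemize}

\subsection*{Earlier work}
The notion of a decomposer, and the reduction of Theorem~\ref{structure} to a statement about decomposers, are from [\ref{nn}]. Sorting the triangles through a fixed point outside $E$ by how they meet $E$ goes back to Bonamy, Kardo\v{s}, Kelly, Nelson and Postle [\ref{bkknp}], who described the claw-free matroids with no plane contained in $E$. Our Lemma~\ref{local}(i) appears in essence within one case of the induction in [\ref{nn}] (the proof of Lemma 3.2 there), and our Lemma~\ref{global}(i) is a relative of the Coset Lemma of that paper.

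Lemma~\ref{gallai} is due to Gallai [\ref{gallai67}]; see also Gy\'arf\'as and Simonyi [\ref{gs}]. We include the standard proof. Chun, Douthitt, Ge, Huynh, Kroeker and Nelson [\ref{cdghkn}] proved a Gallai-type structure theorem for colourings of projective geometries; they also apply Theorem~\ref{structure}, to a separate problem. Section~\ref{evensection} was suggested by the theory of polar spaces [\ref{bs}], with the span of $A$ in the role of the tangent hyperplane to a quadric at $a$. The contribution here is to apply Gallai's lemma to the partition $(A,B,C)$ of the whole space, and to derive the basic classes directly from its outcomes. No result from these papers is assumed.

\section{Preliminaries}

\subsection*{Claws}
For a matroid $M=(E,G)$ we write $V=\vs{G}$, and $\spn{X}$ for the span of $X\subseteq V$. Note that $0\notin E$. A \emph{claw} is a triple $(x,y,z)$ of elements of $E$ for which none of the four \emph{sums}
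\[x+y,\qquad x+z,\qquad y+z,\qquad x+y+z\]
lies in $E$. Such a triple is automatically linearly independent: if $x=y$, say, then $x+y+z=z\in E$, and if $x+y+z=0$ then $x+y=z\in E$. Hence $M$ is claw-free exactly when it has no claw, and we never have to check that a claw is nondegenerate. When we list the sums of a claw, we use the order above.

\subsection*{Lift-joins}
As in [\ref{nn}], a \emph{coset} of a subspace $K$ of $V$ is a set $x+K$ with $x\notin K$, so $K$ is not a coset of itself. A coset is \emph{mixed} if it meets both $E$ and $V\del E$. A \emph{decomposer} of $M$ is a subspace other than $\{0\}$ and $V$ that has no mixed coset. (In [\ref{nn}] the name is given to the corresponding flat.)

\begin{lemma}\label{split}
A matroid with a decomposer is a lift-join of two of its induced restrictions, both of smaller dimension.
\end{lemma}
\begin{proof}
Let $K$ be a decomposer and write $V=K\oplus J$. For $k\in K$ and nonzero $j\in J$, we have $j+k\in E$ if and only if $j\in E$. So $E=(E\cap K)\cup((E\cap J)+K)$.
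\end{proof}

\begin{lemma}\label{easy}
PG-sums, even-plane matroids and complements of triangle-free matroids are claw-free. So is the lift-join of any two claw-free matroids.
\end{lemma}
\begin{proof}
Let $(x,y,z)$ be a claw of $M=(E,G)$. No two of $x,y,z$ lie in a common flat contained in $E$, the plane they span has three points in $E$, and $\{x+y,x+z,y+z\}$ is a triangle in $G\del E$. This proves the first statement.

Now suppose that $M=M_1\ls M_2$, where $M_i=(E_i,G_i)$. If $x,y,z\in G_1$, they form a claw of $M_1$. If none of them is in $G_1$, then their projections to $\vs{G_2}$ form a claw of $M_2$, since every vector that projects into $E_2$ lies in $E$. Otherwise we may assume that $x\in G_1$ and $y\notin G_1$, and then $x+y\in E$, a contradiction.
\end{proof}

\subsection*{Rainbow triangles}
In an edge-coloured complete graph, the \emph{components} of a colour are those of the spanning subgraph formed by the edges of that colour.

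\begin{lemma}[Gallai]\label{gallai}
Colour the edges of a finite complete graph on at least two vertices with colours $1,2,3$, so that no triangle receives all three. Then
\begin{enumerate}[(i)]
\item for any two distinct components of one colour, all edges between them have the same colour, and
\item some colour has more than one component.
\end{enumerate}
\end{lemma}
\begin{proof}
If $xy$ has colour $i$ and $z$ lies in another component of colour $i$, then neither $xz$ nor $yz$ has colour $i$, so these two edges have the same colour. This gives (i).

We prove (ii) by induction, the case of two vertices being clear. Suppose that each colour has just one component, and delete a vertex $v$. In the remaining graph $\Gamma$ some colour, say $1$, has components $X_1,\dotsc,X_m$ with $m\ge2$. The vertex $v$ has an edge of colour $1$ to each $X_j$, and also has edges $vx$ and $vy$ of colours $2$ and $3$. If $vz$ has colour $1$ and $z$ is not in the component of $x$, then $xz$ has neither colour $1$ nor colour $3$. So by (i), every edge of $\Gamma$ leaving the component of $x$ has colour $2$. Likewise, every edge of $\Gamma$ leaving the component of $y$ has colour $3$. But some edge leaves both, whether or not these two components are equal.
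\end{proof}

\section{Three colours}

Throughout this section and the next two, \emph{$M=(E,G)$ is a claw-free matroid of dimension at least $2$ that has no decomposer}. For $a\in G\del E$, let $A_a$, $B_a$ and $C_a$ be the sets of $x\in V$ for which $|E\cap\{x,x+a\}|$ is $0$, $1$ and $2$ respectively. We omit the subscript when it is $a$. These sets partition $V$, and each is invariant under adding $a$. We have $0,a\in A$ and $C\subseteq E$, while $A\cap E=\varnothing$.

\begin{lemma}\label{local}
Let $a\in G\del E$.
\begin{enumerate}[(i)]
\item There are no $x\in A$, $y\in B$ and $z\in C$ with $x+y+z=0$.
\item If $x,y\in B\cap E$ and $x+y\in B$, then $x+y\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (i) fails, then after possibly adding $a$ to both $x$ and $y$ we have $y\in E$. Now $(y,z,z+a)$ is a claw, with sums $x$, $x+a$, $a$, $y+a$. If (ii) fails, then $(x,y,x+y+a)$ is a claw, with sums $x+y$, $y+a$, $x+a$, $a$.
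\end{proof}

\begin{lemma}\label{global}
Let $a\in G\del E$.
\begin{enumerate}[(i)]
\item If $X$ is one of $A,B,C$, then each coset of $\spn{X}$ is contained in one of the other two.
\item $B$ spans $V$, and at least one of $A$ and $C$ does not.
\end{enumerate}
\end{lemma}
\begin{proof}
Colour each edge $uv$ of the complete graph on $V$ by the one of $A,B,C$ that contains $u+v$. By Lemma~\ref{local}(i), no triangle receives all three colours. The components of colour $X$ are $\spn{X}$ and its cosets. So Lemma~\ref{gallai}(i), applied to the edges from $0$ to a coset, gives (i), and Lemma~\ref{gallai}(ii) shows that one of $A,B,C$ does not span $V$.

Since $\spn{a}$ is not a decomposer, $B$ is nonempty, and so $\spn{B}\ne\{0\}$. By (i), no coset of $\spn{B}$ is mixed. Hence $\spn{B}=V$.
\end{proof}

\section{PG-sums}\label{pgsection}

We first treat the case in which some $A_a$ spans $V$. This needs one simple observation.

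\begin{lemma}\label{twosum}
Every point of $G\del E$ is a sum of two elements of $E$.
\end{lemma}
\begin{proof}
The set $E$ spans $V$, since a hyperplane of $V$ containing $E$ would be a decomposer. Write the given point as $x_1+\dotsb+x_m$ with each $x_i\in E$ and $m$ as small as possible. Then $m\ge2$. If $m\ge3$, then $(x_1,x_2,x_3)$ is a claw, because a sum lying in $E$ would shorten the expression.
\end{proof}

\begin{lemma}\label{pgsum}
If $A_a$ spans $V$ for some $a\in G\del E$, then $M$ is a PG-sum.
\end{lemma}
\begin{proof}
Let $K=\spn{C}$. By Lemma~\ref{global}, we have $K\ne V$, and each coset of $K$ is contained in $A$ or in $B$. Lemma~\ref{twosum}, applied to $a$, shows that $C\neq\varnothing$ and $a\in K$. For $x\in E\del K$, let
\[P_x=\{k\in K\colon x+k\in E\}.\]
As $x+K\subseteq B$, the set $P_x$ contains exactly one member of each pair $\{k,k+a\}$ in $K$. Note that $0\in P_x$, and that $P_{x+k}=P_x+k$ for all $k\in P_x$.

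\begin{claim}\label{compare}
Let $x,y\in E\del K$ with $x+y\notin K$. Then either
\begin{enumerate}[(i)]
\item $x+y\in B\cap E$ and $P_x=P_y=P_{x+y}$, or
\item $x+y\in A$, while $P_x\Delta P_y=C$ and $E\cap K\subseteq P_x\cup P_y$.
\end{enumerate}
\end{claim}
\begin{subproof}
Suppose that $x+y+K\subseteq B$. For each $k\in P_x$, Lemma~\ref{local}(ii) gives $(x+k)+y\in E$. Thus $x+y\in E$ and $P_x\subseteq P_{x+y}$. Both of these sets have size $|K|/2$, so they are equal, and (i) follows by symmetry.

Suppose instead that $x+y+K\subseteq A$, and let $k\in K$. If $k\in E\del(P_x\cup P_y)$, then $(x,y,k)$ is a claw, with sums $x+y$, $x+k$, $y+k$, $x+y+k$. If $k\in P_x\del(P_y\cup E)$, then $(x,x+k,y)$ is a claw, with sums $k$, $x+y$, $x+y+k$, $y+k$. By symmetry it follows that
\[P_x\Delta P_y\subseteq E\cap K\subseteq P_x\cup P_y.\]
Hence a pair $\{k,k+a\}$ in $K$ is contained in $E$ exactly when $P_x$ and $P_y$ contain different members of it. That is, $P_x\Delta P_y=C$.
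\end{subproof}

Since $A$ spans $V$, it has a point outside $K$. By Lemma~\ref{twosum}, this point is $x+z$ for some $x,z\in E$. The coset $x+z+K$ is disjoint from $E$, so $x,z\notin K$. Let $P=P_x$ and $Q=P_z$. By \ref{compare},
\begin{equation}\label{pq}
P\Delta Q=C\qquad\text{and}\qquad E\cap K\subseteq P\cup Q.
\end{equation}
For $k\in P$, applying \ref{compare} to $x+k$ and $z$ gives $P+k=P_{x+k}=Q\Delta C=P$. So $P$ is a subspace, and likewise so is $Q$; they are distinct hyperplanes of $K$. For each $y\in E\del K$, at least one of $x+y$ and $z+y$ is outside $K$, so \ref{compare} gives $P_y\in\{P,Q\}$.

It follows that no coset of $P\cap Q$ outside $K$ is mixed. Its cosets inside $K$ are $P\del Q$, $Q\del P$ and $K\del(P\cup Q)$, and by \eqref{pq} these are not mixed either. As $M$ has no decomposer, $P\cap Q=\{0\}$. Thus $E\cap K=(P\cup Q)\del\{0\}$, and the sets
\[U=P\cup\{y\in E\del K\colon P_y=P\},\qquad W=Q\cup\{y\in E\del K\colon P_y=Q\}\]
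have union $E\cup\{0\}$ and intersection $\{0\}$.

It remains to show that $U$, and by symmetry $W$, is a subspace. Clearly $U+P\subseteq U$, so consider $y,y'\in U\del K$. If $y+y'\in K$, then $y+y'\in P_y=P$. Otherwise \ref{compare}(i) holds for $y$ and $y'$, because $P_y\Delta P_{y'}=\varnothing\ne C$. In both cases $y+y'\in U$.
\end{proof}

\section{Even-plane matroids}\label{evensection}

We now turn to the case in which no $A_a$ spans $V$. For a proper subspace $K$ of $V$, call $y\in K$ a \emph{$K$-period} if $y+(E\del K)\subseteq E$. Adding such a $y$ permutes $E\del K$, so the $K$-periods form a subspace.

\begin{lemma}\label{period}
If $K$ is a proper subspace of $V$, then every nonzero $K$-period lies in $E$.
\end{lemma}
\begin{proof}
Let $Y$ be the subspace of $K$-periods, and let $y\in Y\del E$. Suppose that some $w\in E\del Y$ has $w+y\notin E$. Then $w\in K$, and since $w\notin Y$, there exists $x\in E\del K$ with $x+w\notin E$. As $y$ is a $K$-period, $(x,x+y,w)$ is a claw, with sums $y$, $x+w$, $x+y+w$, $y+w$.

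So $E\del Y$ is invariant under adding any element of $D=\spn{Y\del E}$, and no coset of $D$ outside $Y$ is mixed. The cosets of $D$ inside $Y$ are contained in $E$. Since $D\subseteq K\ne V$ and $D$ is not a decomposer, $D=\{0\}$.
\end{proof}

\begin{lemma}\label{tangent}
Suppose that $A_t$ spans $V$ for no $t\in G\del E$. If $T=\{a,b,c\}$ is a triangle contained in $G\del E$, then $\spn{A_a}$ is a hyperplane of $V$, and $B_a$ is its complement.
\end{lemma}
\begin{proof}
For $t\in G\del E$, let $K_t=\spn{A_t}$, and let $K=K_a$. By Lemma~\ref{global}(i), each coset of $K_t$ is contained in $B_t$ or in $C_t$. Note that $T\subseteq A_t$ for all $t\in T$.

\begin{claim}\label{shift}
If $t\in G\del E$ and $y\in B_t\cap K_t\cap E$, then $y+z\notin E$ for all nonzero $z\in A_t$.
\end{claim}
\begin{subproof}
Every $y'\in B_t\cap K_t\cap E$ is a $K_t$-period. Indeed, for $x\in E\del K_t$ we have $x+y'\in E$, trivially if $x+K_t\subseteq C_t$, and by Lemma~\ref{local}(ii) if $x+K_t\subseteq B_t$. Now if $y+z\in E$, then $y+z\in B_t$ by Lemma~\ref{local}(i). So $y$ and $y+z$ are both $K_t$-periods, and hence so is $z$. This contradicts Lemma~\ref{period}.
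\end{subproof}

\begin{claim}\label{disjoint}
$B\cap K=\varnothing$.
\end{claim}
\begin{subproof}
Otherwise, as $a\in K$, there exists $y\in B\cap K\cap E$. By \ref{shift}, the set $y+T$ is disjoint from $E$. So for distinct $s,t\in T$ we have $y\in B_t$ and $s,y+s\in A_t$, which gives $y\in K_t$. Thus \ref{shift} applies to $y$ and every $t\in T$.

Each $z\in G\del E$ lies in $A_t$ for some $t\in T$, since otherwise $(z+a,z+b,z+c)$ is a claw, with sums $c$, $b$, $a$, $z$. Therefore $y+z\notin E$ for all $z\in G\del E$. This makes $\spn{y}$ a decomposer, a contradiction.
\end{subproof}

By \ref{disjoint}, the set $B$ is a union of cosets of $K$. So for each $x\in B\cap E$, exactly one of $x+b$ and $x+c=x+b+a$ lies in $E$; say accordingly that $x$ has \emph{type $b$} or \emph{type $c$}. Both types occur, since otherwise $b$ or $c$ would be a $K$-period, contrary to Lemma~\ref{period}.

Let $x$ have type $b$ and $y$ have type $c$. If $x+y+K\subseteq B$, then Lemma~\ref{local}(ii) puts both $(x+b)+y$ and $x+(y+c)$ in $E$; this is impossible, as they lie in $B$ and differ by $a$. If $x+y+K\subseteq C$, then $(y,x+y+a,x+y+c)$ is a claw, with sums $x+a$, $x+c$, $b$, $y+b$. Hence $x+y\in K$.

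Since both types occur, all of $B\cap E$ lies in one coset of $K$, and so $B$ is equal to this coset. By Lemma~\ref{global}(ii), it spans $V$. Thus $K$ is a hyperplane of $V$ and $B=V\del K$.
\end{proof}

\begin{lemma}\label{evenplane}
If $A_t$ spans $V$ for no $t\in G\del E$, and $G\del E$ contains a triangle, then $M$ is even-plane.
\end{lemma}
\begin{proof}
Let $f\colon V\to\bF_2$ be the indicator function of $E$, and let $f_v(x)=f(x)+f(x+v)$. Let $R$ be the set of $v\in V$ for which $f_v$ is affine, that is, a linear function plus a constant. Since $f_{u+v}(x)=f_u(x)+f_v(x+u)$, the set $R$ is a subspace. For $t\in G\del E$, the function $f_t$ is the indicator of $B_t$. So by Lemma~\ref{tangent}, $R$ contains every triangle in $G\del E$.

Fix such a triangle $\{a,b,c\}$, and let $x\in B\del E$. By Lemma~\ref{tangent}, the vectors $x+b$ and $x+c$ lie in $B$. They differ by $a$, so one of them, say $x+b$, is not in $E$. Then $\{x,b,x+b\}$ is a triangle in $G\del E$, and so $x\in R$. As $a\in R$ too, we get $B\subseteq R$, and hence $R=V$.

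Finally, for linearly independent $u,v,w\in V$,
\[|E\cap\spn{u,v,w}|\equiv f_u(0)+f_u(v)+f_u(w)+f_u(v+w)\equiv 0\pmod 2,\]
because $f_u$ is affine.
\end{proof}

\section{The main theorem}

We now drop the standing assumptions on $M$, and restate and prove Theorem~\ref{structure}.

\begin{theorem}
The claw-free matroids are exactly the matroids that can be built by lift-joins from PG-sums, even-plane matroids, and complements of triangle-free matroids.
\end{theorem}
\begin{proof}
Every matroid built in this way is claw-free by Lemma~\ref{easy}. Conversely, let $M=(E,G)$ be claw-free. Its induced restrictions are claw-free too, so by Lemma~\ref{split} and induction on dimension we may assume that $M$ has no decomposer. We may also assume that $M^c$ is not triangle-free, so $G\del E$ contains a triangle and $M$ has dimension at least $2$. If $A_a$ spans $V$ for some $a\in G\del E$, then $M$ is a PG-sum by Lemma~\ref{pgsum}. If not, then $M$ is even-plane by Lemma~\ref{evenplane}.
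\end{proof}

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{bkknp}
M. Bonamy, F. Kardo\v{s}, T. Kelly, P. Nelson, L. Postle,
The structure of binary matroids with no induced claw or Fano plane restriction,
Advances in Combinatorics 2019:1, arXiv:1806.04188.

\item\label{bs}
F. Buekenhout, E. Shult,
On the foundations of polar geometry,
Geom. Dedicata 3 (1974), 155--170.

\item\label{cdghkn}
C. Chun, J. D. Douthitt, W. Ge, T. Huynh, M. E. Kroeker, P. Nelson,
Rainbow triangles and the Erd\H{o}s-Hajnal problem in projective geometries,
arXiv:2505.13781.

\item\label{gallai67}
T. Gallai,
Transitiv orientierbare Graphen,
Acta Math. Acad. Sci. Hungar. 18 (1967), 25--66.

\item\label{gs}
A. Gy\'arf\'as, G. Simonyi,
Edge colorings of complete graphs without tricolored triangles,
J. Graph Theory 46 (2004), 211--216.

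\item\label{nn}
P. Nelson, K. Nomoto,
The structure of claw-free binary matroids,
J. Combin. Theory Ser. B 150 (2021). Numbering follows arXiv:1807.11543.

\end{list}

\end{document}
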